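\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hd}{\dim_{\textup{H}}}
\newcommand{\ubd}{\overline{\dim}_{\textup{B}}}
\DeclareMathOperator{\col}{col}

\begin{document}
\title[Non-Borel dimension spectra]{Non-Borel dimension spectra of infinite self-affine iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

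\begin{abstract}
The dimension spectrum $D(\F)$ of an infinite iterated function system (IFS) $\F$ collects the Hausdorff dimensions of the attractors of its subsystems. It is compact and perfect for conformal systems, and Jurga showed that either property can fail for self-affine systems. We prove that it need not even be a Borel set. More precisely, we construct a Cantor set $K$ such that every analytic subset of $K$ equals $D(\F)\cap K$ for some planar diagonal self-affine IFS satisfying the strong open set condition. If attractors are replaced by their closures, then the analytic sets are exactly the sets which occur. In the positive direction, we show in every dimension and without irreducibility that the affinity spectrum is $\sigma$-compact, and that it is compact and perfect when the contraction ratios tend to zero.
\end{abstract}

\maketitle

\section{Introduction}

By an infinite iterated function system (IFS) we mean a family $\F=\{S_i:[0,1]^d\to[0,1]^d\}_{i\in\N}$ of contractions whose Lipschitz constants are bounded away from $1$. Each non-empty $\I\subset\N$ determines an attractor $F_\I$, which consists of the limits of infinite compositions of the maps $\{S_i\}_{i\in\I}$; see \S\ref{attractors}. The \emph{dimension spectrum} of $\F$ is
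$$D(\F):=\{\hd F_\I:\I\subset\N\},$$
where $\hd$ denotes Hausdorff dimension.

The first spectrum to be determined was that of the continued fraction system. Kesseb\"ohmer and Zhu \cite{kz} showed that it equals $[0,1]$, which settled the Texan conjecture. For general conformal systems, Chousionis, Leykekhman and Urba\'nski obtained the following.

\begin{thm}[Theorem 1.2 \cite{clu}]\label{clu}
If $\F$ is conformal, has bounded distortion and satisfies the open set condition, then $D(\F)$ is compact and perfect.
\end{thm}

Das and Simmons \cite{ds} then showed that not every compact perfect set containing $0$ arises in this way, and that a spectrum can have Hausdorff dimension zero.

The non-conformal theory was begun by Jurga \cite{jurga}, who considered \emph{self-affine} systems $S_i(\cdot)=A_i(\cdot)+t_i$ with linear parts $\A=\{A_i\}_{i\in\N}\subset\mathcal{GL}_d(\R)$. She constructed a planar system whose spectrum is not compact and another whose spectrum has an isolated point, both satisfying the strong open set condition (SOSC) \cite[Theorems 1.4 and 1.5]{jurga}. On the other hand, \cite[Theorem 1.3]{jurga} asserts that a planar system with the SOSC has compact and perfect spectrum if all subsets of $\A$ are strongly irreducible. Since then K\"aenm\"aki and Morris \cite{km} have developed the thermodynamic formalism of infinite self-affine systems in all dimensions, but we know of no further results on the topology of their spectra. In this paper we ask how irregular a self-affine spectrum can be, and which hypotheses prevent irregularity.

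We begin with the \emph{affinity spectrum} $D(\A):=\{s(\I):\I\subset\N\}$, where $s(\I)$ is the affinity dimension of $\{A_i\}_{i\in\I}$. We write $\alpha_1(A)\geq\cdots\geq\alpha_d(A)$ for the singular values of $A$. Call $\F$ \emph{strongly separated} if the sets $S_i([0,1]^d)$ are pairwise disjoint. A strongly separated self-affine IFS satisfies $\sum_i|\det A_i|\leq1$.

\begin{thm}\label{aff}
Suppose $\A\subset\mathcal{GL}_d(\R)$ satisfies $\sup_i\norm{A_i}<1$ and $\sum_i|\det A_i|\leq1$.
\begin{enumerate}[(i)]
\item $D(\A)$ is $\sigma$-compact.
\item If $\alpha_{k+1}(A_i)\to0$ for some $0\leq k\leq d-1$, then $D(\A)\cap(k,d]$ is closed in $(k,d]$ and has no isolated points.
\item If $\norm{A_i}\to0$, then $D(\A)$ is compact and perfect.
\end{enumerate}
\end{thm}

The hypothesis of (ii) always holds for $k=d-1$. The dimension formulae of \cite{bhr} and \cite{lpz} transfer Theorem \ref{aff} to Hausdorff dimension.

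\begin{cor}\label{hausdorff}
Let $\F$ be a strongly separated self-affine IFS. Suppose either that $d=2$ and every pair $\{A_i,A_j\}$, $i\neq j$, is strongly irreducible, or that $d$ is arbitrary and every such pair generates a Zariski dense subgroup of $\mathcal{GL}_d(\R)$. Then $D(\F)=D(\A)$. In particular $D(\F)$ is $\sigma$-compact, and it is compact and perfect if $\norm{A_i}\to0$.
\end{cor}

The condition $\norm{A_i}\to0$ does not appear in the statement of \cite[Theorem 1.3]{jurga}. However, the proof given there uses that the singular value function $\phi^s(A_i)$ tends to $0$, and for $s\leq1$ this does not follow from the SOSC. Some additional hypothesis is needed.

\begin{prop}\label{counter}
There is a strongly separated planar self-affine IFS $\F$ satisfying the SOSC such that every non-empty subset of $\A$ is strongly irreducible, but $D(\F)$ is not both compact and perfect.
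\end{prop}

We now turn to systems with no irreducibility. A short construction already contains both of the phenomena found in \cite{jurga}, and shows that `$\sigma$-compact' cannot be replaced by `$G_\delta$' in Theorem \ref{aff}(i).

\begin{thm}\label{countable}
Let $E\subset(0,1)$ be a non-empty countable set with $\inf E>0$. There is a strongly separated planar self-affine IFS $\F$ satisfying the SOSC such that $D(\F)\cap[0,1)=D(\A)\cap[0,1)=\{0\}\cup E$.
\end{thm}

Our main result is that Hausdorff dimension spectra, unlike affinity spectra, can be far more complicated than this. Recall that a subset of a Polish space is \emph{analytic} if it is empty or a continuous image of a Polish space. Attractors of infinite systems need not be closed, so we also consider
$$\overline{D}(\F):=\{\hd\overline{F_\I}:\I\subset\N\}.$$

\begin{thm}\label{main}
Every non-empty perfect set $Q\subset(0,1)$ contains a Cantor set $K$ such that the following are equivalent for $E\subset K$.
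\begin{enumerate}[(i)]
\item $E$ is analytic.
\item $E=D(\F)\cap K$ for a strongly separated planar self-affine IFS $\F$ which has diagonal linear parts, satisfies the SOSC, and has $\hd\overline{F_\I}=\hd F_\I$ for every $\I$.
\item $E=\overline{D}(\F)\cap K$ for some infinite IFS $\F$ in some dimension.
\end{enumerate}
\end{thm}

Every Cantor set has an analytic subset which is not Borel \cite[Theorem 14.2]{kechris}. Letting all the maps act on any further coordinates by $z\mapsto z/2+1/4$, we obtain the following.

\begin{cor}
For every $d\geq2$ there is a self-affine IFS on $[0,1]^d$ satisfying the SOSC whose dimension spectrum is not a Borel set.
\end{cor}

By Theorem \ref{clu} this is impossible for $d=1$. Theorem \ref{main} is sharp for closed attractors. We do not know whether $D(\F)$ itself is analytic for every self-affine IFS; see Remark \ref{final}.

The proof of Theorem \ref{main} draws on several known ideas. Systems with infinitely many maps in one column appear in \cite{reeve} and \cite[\S5.2]{jurga}. The splitting of the dimension into a horizontal and a vertical contribution is that of Lalley and Gatzouras \cite{lg}, although we prove the estimates that we need directly. Very rapidly decaying ratios were used to produce thin spectra in \cite{ds}, and our coding of analytic sets is classical. The new ingredient is an exact overlap in the horizontal direction. It forces a small vertical contribution, which can be removed only by subsystems meeting infinitely many columns of a prescribed kind.

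In \S2 we fix notation and state the results that we quote. In \S3 we prove two pressure estimates, which are used in \S4 to prove Theorem \ref{aff}, Corollary \ref{hausdorff} and Proposition \ref{counter}. Theorems \ref{countable} and \ref{main} are proved in \S5.

\section{Preliminaries}

\subsection{Attractors and separation}\label{attractors}

For a word $w=i_1\ldots i_n$ write $|w|=n$, $S_w=S_{i_1}\circ\cdots\circ S_{i_n}$ and $A_w=A_{i_1}\cdots A_{i_n}$. The first $n$ letters of a word or sequence $\omega$ are denoted by $\omega|_n$. Put $\Pi(\omega)=\lim_n S_{\omega|_n}(0)$ and $F_\I=\Pi(\I^\N)$. All dimensions attached to the empty subsystem are $0$. We give the set of subsets of $\N$ the product topology.

The system $\{S_i\}_{i\in\I}$ satisfies the \emph{SOSC} if there is a bounded open set $U$ meeting $F_\I$ such that the sets $S_iU$ are disjoint subsets of $U$. Our diagonal examples have the form
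\begin{equation}\label{strips}
S_i(x,y)=(f_i(x),\,b_iy+2^{-i}),\qquad 0<b_i\leq2^{-i-1},
\end{equation}
where each $f_i$ is an increasing affine contraction of $[0,1]$. Such a system is strongly separated, and all of its subsystems satisfy the SOSC with $U=(-1,2)\times(0,1)$.

We use two facts from \cite[Chapter 7]{falconer_book}. The first is that
\begin{equation}\label{product}
\hd(X\times Y)\leq\hd X+\ubd Y
\end{equation}
for $X,Y\subset\R$ with $Y$ bounded, where $\ubd$ is upper box dimension. The second is Marstrand's slicing theorem: if $F\subset\R^2$, $X\subset\R$ is non-empty and $\hd\{y:(x,y)\in F\}\geq t>0$ for all $x\in X$, then $\hd F\geq\hd X+t$.

\subsection{Pressure and dimension theory}

Following Falconer \cite{falconer}, put $\phi^s(A)=\alpha_1(A)\cdots\alpha_k(A)\alpha_{k+1}(A)^{s-k}$ if $k\leq s\leq k+1\leq d$, and $\phi^s(A)=|\det A|^{s/d}$ if $s>d$. This function is submultiplicative. Define
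$$P_\I(s)=\lim_{n\to\infty}\Big(\sum_{w\in\I^n}\phi^s(A_w)\Big)^{1/n},\qquad s(\I)=\inf\{s\geq0:P_\I(s)\leq1\},$$
and let $\theta(\I)=\inf\{s\geq0:P_\I(s)<\infty\}$. Note that $P_\I(s)\leq\sum_{i\in\I}\phi^s(A_i)$. A set of matrices is \emph{irreducible} if it preserves no proper non-zero subspace, and \emph{strongly irreducible} if it preserves no finite union of such subspaces.

\begin{thm}[Theorem 1.1 and Propositions 1.2, 1.6, 1.7 \cite{km}]\label{km}
Suppose $\sup_i\norm{A_i}<1$ and $\I\neq\emptyset$.
\begin{enumerate}[(a)]
\item $P_\I(s)<\infty$ if and only if $\sum_{i\in\I}\phi^s(A_i)<\infty$, and $P_\I$ is strictly decreasing where it is finite.
\item If $P_\I(s)<\infty$, then $P_\I(s)=\sup\{P_\J(s):\J\subset\I\text{ finite}\}$.
\item If $\theta(\I)<s(\I)$, then $s(\J)<s(\I)$ for every proper subset $\J\subset\I$.
\item If $\{A_i\}_{i\in\I}$ is irreducible, then $s(\I)=\sup\{s(\J):\J\subset\I\text{ finite}\}$.
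\item $\hd F_\I\leq s(\I)$.
\end{enumerate}
\end{thm}

For finite $\I$, part (c) is due to Bochi and Morris \cite{bm}.

\begin{thm}[Theorem 1.1 \cite{bhr}, Theorem 1.1 \cite{lpz}]\label{formula}
Let $\{S_i\}_{i\in\J}$ be a finite self-affine IFS satisfying the SOSC. Suppose that $d=2$ and the linear parts are strongly irreducible, or that the linear parts generate a Zariski dense subgroup of $\mathcal{GL}_d(\R)$. Then $\hd F_\J=s(\J)$.
\end{thm}

In \cite{bhr} the matrices $A_i/\sqrt{|\det A_i|}$ are also assumed to generate an unbounded group. If the group is bounded, then the maps are similarities for some inner product and the formula is classical \cite{hutchinson}.

\subsection{Analytic sets}

Analytic sets are preserved by Borel images, Borel preimages and countable intersections \cite[\S14]{kechris}. We will use them in the following standard form.

\begin{lma}\label{coding}
Let $Y\subset\{0,1\}^\N$ be analytic. There is a set $\mathcal{S}$ of pairs of non-empty binary words of equal length such that $\bu\in Y$ if and only if, for some $\bv\in\{0,1\}^\N$, we have $(\bu|_n,\bv|_n)\in\mathcal{S}$ for infinitely many $n$.
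\end{lma}

\begin{proof}
By \cite[14.3]{kechris}, $Y$ is the projection of $\bigcap_jO_j$, where $O_0\supset O_1\supset\cdots$ are open sets and $O_0=\{0,1\}^\N\times\{0,1\}^\N$. For words $u,v$ of length $n$, let $\ell(u,v)$ be the largest $j\leq n$ such that $O_j$ contains all pairs of sequences beginning with $(u,v)$. The sequence $\ell(\bu|_n,\bv|_n)$ is non-decreasing, and it is unbounded exactly when $(\bu,\bv)\in\bigcap_jO_j$. Let $\mathcal{S}$ consist of the pairs with $\ell(u,v)>\ell(u|_{n-1},v|_{n-1})$.
\end{proof}

\section{Pressure estimates}

In this section and the next, $\A$ satisfies the hypotheses of Theorem \ref{aff}, so $s(\I)\leq d$ for all $\I$. The first lemma deals with exponents at which the pressure is finite.

\begin{lma}\label{continuity}
Suppose $N\subset\N$, $t>0$ and $\sum_{i\in N}\phi^t(A_i)<\infty$. Then $\I\mapsto\max\{t,s(\I)\}$ is continuous on the compact space of subsets of $N$.
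\end{lma}

\begin{proof}
Fix $s>t$. By submultiplicativity $\sum_{w\in N^n}\phi^s(A_w)<\infty$, so $\sum_{w\in\I^n}\phi^s(A_w)$ is continuous in $\I\subset N$. The pressure $P_\I(s)$ is the infimum of the $n$th roots of these sums, so $\{\I:P_\I(s)<1\}$ is open. By Theorem \ref{km}(b), $\{\I:P_\I(s)>1\}$ is also open.

If $s>\max\{t,s(\I)\}$, then $P_\I(s)<1$, so $s(\I')\leq s$ for all $\I'$ near $\I$. If $t<s<s(\I)$, then $P_\I(s)>1$, so $s(\I')\geq s$ for all $\I'$ near $\I$.
\end{proof}

The second lemma deals with exponents at which small maps make the pressure infinite.

\begin{lma}\label{filling}
Let $k\in\{0,\ldots,d-1\}$ and $k<s\leq k+1$. Put $N_\delta=\{i:\alpha_{k+1}(A_i)<\delta\}$. If $\sum_{i\in N_\delta}\phi^s(A_i)=\infty$ for every $\delta>0$, then $s\in D(\A)$.
\end{lma}

\begin{proof}
For $j\geq1$ let $\delta_j=\min\{2^{-j^2},2^{-(j+1)/(s-k)}\}$. Each $i\in N_{\delta_j}$ satisfies $\phi^s(A_i)\leq\delta_j^{s-k}\leq2^{-j-1}$. Hence there is a finite set $\I_j\subset N_{\delta_j}$ with
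$$2^{-j-1}\leq\sum_{i\in\I_j}\phi^s(A_i)\leq2^{-j}.$$
Let $\I=\bigcup_j\I_j$. Then $P_\I(s)\leq1$. For $k\leq t<s$ we have $\sum_{i\in\I_j}\phi^t(A_i)\geq2^{-j-1}\delta_j^{t-s}\to\infty$, so $P_\I(t)=\infty$ by Theorem \ref{km}(a). Thus $s(\I)=s$.
\end{proof}

\section{Compactness and perfectness of the affinity spectrum}

\noindent\emph{Proof of Theorem \ref{aff}.}
(i) It suffices to show that $D(\A)\cap(k,k+1)$ is $\sigma$-compact for each $k$. Let $\theta_k$ be the supremum of those $s\in(k,k+1)$ which satisfy the hypothesis of Lemma \ref{filling}, with $\theta_k=k$ if there are none. Since $\phi^s$ decreases with $s$, the lemma gives $(k,\theta_k)\subset D(\A)$.

Let $t\in(\theta_k,k+1)$ be rational, and choose $\delta$ with $\sum_{i\in N_\delta}\phi^t(A_i)<\infty$. If $s(\I)<k+1$, then $\sum_{i\in\I}\phi^{k+1}(A_i)<\infty$, so $\I\setminus N_\delta$ is finite. Therefore
$$D(\A)\cap(t,k+1)=\bigcup_{n\in\N}\big\{\max\{t,s(\I)\}:\I\subset N_\delta\cup\{1,\ldots,n\}\big\}\cap(t,k+1),$$
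which is $\sigma$-compact by Lemma \ref{continuity}. Taking the union over $t$ proves (i).

(ii) Write $\theta=\theta(\N)\leq d$. We claim that $(k,\theta]\subset D(\A)$. Let $s\in(k,\theta]$. Since $\alpha_{l+1}(A_i)\to0$ for all $l\geq k$, Lemma \ref{filling} applies whenever $\sum_i\phi^s(A_i)=\infty$. If this sum is finite then $s=\theta$, and any tail $\I=\{n,n+1,\ldots\}$ with $\sum_{i\in\I}\phi^\theta(A_i)\leq1$ has $s(\I)=\theta$. This proves the claim.

For each $t>\theta$, Lemma \ref{continuity} with $N=\N$ shows that $D(\A)\cap(t,\infty)$ is closed in $(t,\infty)$. Together with the claim, this shows that $D(\A)\cap(k,d]$ is closed in $(k,d]$.

The points of $(k,\theta]$ are not isolated, so suppose $s(\I)>\max\{k,\theta\}$. Put $\I_n=\I\cap\{1,\ldots,n\}$ if $\I$ is infinite, and $\I_n=\I\cup\{n\}$ if $\I$ is finite. Then $s(\I_n)\to s(\I)$ by Lemma \ref{continuity}, and $s(\I_n)\neq s(\I)$ for large $n$ by Theorem \ref{km}(c).

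(iii) Singletons give $0\in D(\A)$, so by (ii) it remains to check that $0$ is not isolated. If $\theta>0$ this follows from the claim. If $\theta=0$, then $s(\{1,n\})\to0$ by Lemma \ref{continuity}. Moreover $s(\{1,n\})>0$ for $n\geq2$, because $P_{\{1,n\}}(s)\geq2\min\{\alpha_d(A_1),\alpha_d(A_n)\}^s$. \qed

\vspace{2mm}

\noindent\emph{Proof of Corollary \ref{hausdorff}.}
Let $\J$ be finite with at least two elements. The compact sets $S_iF_\J$, $i\in\J$, are disjoint, so the SOSC holds with $U$ a small neighbourhood of $F_\J$. By Theorem \ref{formula}, $\hd F_\J=s(\J)$. Parts (d) and (e) of Theorem \ref{km} then give $\hd F_\I=s(\I)$ for infinite $\I$. For singletons both sides vanish. \qed

\vspace{2mm}

\noindent\emph{Proof of Proposition \ref{counter}.}
Let $\epsilon_n=4^{-n}$ and
$$A_n=\frac14\begin{pmatrix}0&1\\-\epsilon_n^2&2\epsilon_n\cos1\end{pmatrix},\qquad t_n=\begin{pmatrix}1/4\\2^{-n}\end{pmatrix}.$$
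Then $S_n([0,1]^2)\subset[\frac14,\frac12]\times[2^{-n}-\frac{\epsilon_n}2,2^{-n}+\frac{\epsilon_n}2]$. These rectangles are disjoint subsets of $(0,1)^2$, so $\F$ is strongly separated and satisfies the SOSC. The eigenvalues of $A_n$ have arguments $\pm1$, so no power of $A_n$ has a real eigenvector. Hence every non-empty subset of $\A$ is strongly irreducible, and $D(\F)=D(\A)$ by Corollary \ref{hausdorff}.

We have $\frac14\leq\norm{A_n}\leq\frac13$. The lower bound and Theorem \ref{km}(a) give $s(\I)\geq1$ for all infinite $\I$. The upper bound gives $0<s(\{1,2\})\leq\log2/\log3$. Thus $D(\F)\cap(0,1)$ is non-empty and countable. However, every non-empty relatively open subset of a compact perfect set is uncountable. \qed

\section{Non-Borel dimension spectra}

After proving Theorem \ref{countable} in \S\ref{sec-countable}, we prove Theorem \ref{main} in three steps. In \S\ref{sec-horizontal} we construct $K$ together with a self-similar IFS on the line, neither of which depends on $E$. In \S\ref{sec-planar} we lift this IFS to the plane in a way that depends on $E$, and estimate the dimensions of the subsystems. In \S\ref{sec-proof} we determine which of these dimensions lie in $K$.

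\subsection{Example with a prescribed countable set}\label{sec-countable}

As in the example with spectrum $\{0,1\}$ at the end of \cite{ds}, we use overlaps to make most pairs of maps generate an interval.

\vspace{2mm}

\noindent\emph{Proof of Theorem \ref{countable}.}
List $E$ as $s_2,s_3,\ldots$, allowing repetitions. Choose $a_1\in(0,\frac12)$ with $(1-a_1^\beta)^{1/\beta}\geq\frac12$, where $\beta=\inf E$. For $n\geq2$ define $a_n$ by $a_1^{s_n}+a_n^{s_n}=1$, so that $\frac12\leq a_n<1-a_1$. Consider the system \eqref{strips} with
$$f_n(x)=a_nx+\frac{1-a_n}{n},\qquad b_n=4^{-n}a_1.$$
Suppose $\I$ contains distinct $m,n\geq2$. Since $a_m+a_n\geq1$, the projection of $F_\I$ to the $x$-axis contains the interval between $1/m$ and $1/n$. Hence $s(\I)\geq\hd F_\I\geq1$.

The only other subsystems with more than one map are $\I=\{1,n\}$. Since $a_1+a_n<1$, the projection of $F_\I$ is then a self-similar Cantor set of dimension $s_n$. Since $b_i\leq a_i$, we also have $s(\I)=s_n$. Thus $\hd F_\I=s_n$. \qed

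\subsection{The horizontal system}\label{sec-horizontal}

Let $Q^+$ be the set of points of $Q$ which are limits from the right of other points of $Q$. The set $Q\setminus Q^+$ is countable and $Q$ is perfect, so every point of $Q^+$ is a limit from the right of other points of $Q^+$.

Fix $\kappa_\emptyset\in Q^+$ and $0<\lambda<\min\{\frac12,1-2^{1-1/\kappa_\emptyset}\}$. Put
$$M=\{0,2,3,4,\ldots\},\qquad Z(s)=\sum_{m\in M}\lambda^{ms},\qquad a=(2Z(\kappa_\emptyset))^{-1/\kappa_\emptyset}.$$
Then $2a<1-\lambda$. We can therefore fix disjoint closed intervals $J_3,J_4,\ldots\subset(\lambda,1)$ which converge to a single point, with $|J_3|=|J_4|=a$ and $0<|J_c|\leq e^{-c}$ for $c\geq5$. Define
$$g_1(x)=\lambda^2x,\qquad g_2(x)=\lambda^3x,\qquad g_c(x)=a_cx+\min J_c\quad(c\geq3),$$
where $a_3=a_4=a$, and the ratios $0<a_c\leq|J_c|$ for $c\geq5$ are still to be chosen. All of the ratios are at most $\frac12$. We call the indices $c$ \emph{columns}, and write $B=\{1,2,3,4\}$. The exact overlap mentioned in the introduction is $g_1\circ g_2=g_2\circ g_1$.

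For $C\subset\N$, let $X_C$ be the attractor of $\{g_c\}_{c\in C}$. Put $h(C)=\hd X_C$ and $H=\{h(C):C\subset\N\}$. Let $M_C\subset M$ consist of $0$ and those $m$ for which $x\mapsto\lambda^mx$ is a composition of the maps $g_c$, $c\in C\cap\{1,2\}$. Thus $M_C=M$ if $1,2\in C$. For $s>0$ define
$$\Psi_C(s)=\sum_{m\in M_C}\ \sum_{c\in C\setminus\{1,2\}}(\lambda^ma_c)^s.$$
This function is finite and continuous, and $\Psi_C(s+t)\leq2^{-t}\Psi_C(s)$.

The similarities $\lambda^mg_c$, for $m\in M_C$ and $c\in C\setminus\{1,2\}$, map $[0,1]$ onto disjoint intervals, and their attractor differs from $X_C$ by a countable set. Moran's formula for infinite systems \cite[Theorem 3.15]{mu} therefore gives $h(C)=\inf\{s>0:\Psi_C(s)\leq1\}$. In particular
\begin{equation}\label{moran}
\Psi_C(h(C)+t)\leq2^{-t}\quad\text{for all }t>0.
\end{equation}
We have $h(B)=\kappa_\emptyset$. If $C\supset B$, then $h(C)$ is the unique solution of $\Psi_C(s)=1$, and every proper subset of $C$ has strictly smaller dimension.

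\begin{prop}\label{horizontal}
One can choose the ratios $a_c$, a continuous injection $\kappa:\{0,1\}^\N\to Q$, and a partition of $\{5,6,\ldots\}$ into two-element sets $T_{u,v}$, indexed by the pairs of non-empty binary words of equal length, so that the following hold. Write
$$C(\bu,\bv)=B\cup\bigcup_{n\geq1}T_{\bu|_n,\bv|_n}.$$
\begin{enumerate}[(a)]
\item $h(C)=\kappa(\bu)$ if and only if $C=C(\bu,\bv)$ for some $\bv\in\{0,1\}^\N$.
\item There are arbitrarily small $\delta>0$ such that no two elements of $H$ differ by a number in $[\delta^4,\delta]$.
\item $\sup\{h(C):B\not\subset C\}<\kappa_\emptyset$.
\item $h$ is continuous.
\end{enumerate}
\end{prop}

\begin{proof}
List the binary words as $u_0=\emptyset,u_1,u_2,\ldots$ in order of non-decreasing length. At stage $j\geq1$ we choose a point $\kappa_{u_j}\in Q^+$, the sets $T_{u_j,v}$ for $|v|=|u_j|$, and the ratios of their elements. The new sets are always formed from the smallest unused columns. Let $C_j$ be the finite set of columns in use after stage $j$, with $C_0=B$. Put
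$$G_{u,v}=B\cup\bigcup_{n=1}^{|u|}T_{u|_n,v|_n}.$$
We keep the ratios $a_c$, $c\geq4$, distinct, and we maintain the property
\begin{equation}\label{star}
\text{for }l\leq j\text{ and }C\subset C_j:\qquad h(C)=\kappa_{u_l}\iff C=G_{u_l,v}\text{ for some }v.
\end{equation}
This holds for $j=0$.

\emph{Smallness of later ratios.} After stage $j$, let $\gamma_j$ be the least distance between distinct points of $\{h(C):C\subset C_j\}$. Put $\eta_j=(\gamma_j/3)^4$. We require every column $c$ introduced after stage $j$ to satisfy
$$a_c^{\eta_j}\leq2^{-c}\,\frac{1-2^{-\eta_j}}{Z(\eta_j)}.$$
At each stage these requirements, together with $a_c\leq|J_c|$, only ask that the new ratios be small enough. By \eqref{moran},
$$\Psi_C\big(h(C\cap C_j)+\eta_j\big)\leq2^{-\eta_j}+Z(\eta_j)\sum_{c\in C\setminus C_j}a_c^{\eta_j}\leq1.$$
Hence, for every set $C$ of columns whose ratios have been chosen,
\begin{equation}\label{tail}
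h(C\cap C_j)\leq h(C)\leq h(C\cap C_j)+\eta_j.
\end{equation}

\emph{Stage $j+1$.} Let $u=u_{j+1}$, and let $u^-$ be $u$ with its last letter deleted. For $|v|=|u^-|$ define
$$R_v(s)=\frac1{Z(s)}-\sum_{c\in G_{u^-,v}\setminus\{1,2\}}a_c^s.$$
Each $R_v$ is real analytic and strictly increasing on $(0,\infty)$. It vanishes at $\kappa_{u^-}$ and tends to $1$ as $s\to\infty$. The functions $R_v$ are distinct, because the ratios are distinct.

Consider the finitely many functions $R_v-\sum_{v'}n_{v'}R_{v'}$ with $n_{v'}\in\{0,1,2\}$. If such a function vanishes identically, then letting $s\to\infty$ gives $\sum_{v'}n_{v'}=1$, and hence $n_v=1$. All the other functions have isolated zeros. We can therefore choose
$$\kappa_u\in Q^+\cap(\kappa_{u^-},\kappa_{u^-}+\eta_j),$$
as close to $\kappa_{u^-}$ as we like, so that the positive numbers $r_v=R_v(\kappa_u)$ satisfy
\begin{equation}\label{relation}
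r_v=\sum_{v'}n_{v'}r_{v'},\quad n_{v'}\in\{0,1,2\}\quad\Longrightarrow\quad n_v=1\text{ and }n_{v'}=0\text{ for }v'\neq v.
\end{equation}

For each $v$ and each of its two extensions $w\in\{v0,v1\}$, take a parameter $\zeta_w\in(0,1)$. Give the two elements of $T_{u,w}$ the ratios
$$(\zeta_wr_v)^{1/\kappa_u}\qquad\text{and}\qquad((1-\zeta_w)r_v)^{1/\kappa_u}.$$
These tend to $0$ as $\kappa_u\downarrow\kappa_{u^-}$, uniformly in $\zeta_w$. So we may fix $\kappa_u$ such that they are small enough, and smaller than all earlier ratios.

If a set $C''$ of new columns contains exactly one element of some $T_{u,w}$, then $\sum_{c\in C''}a_c^{\kappa_u}$ is a non-constant affine function of the vector $(\zeta_w)_w$. We choose this vector outside finitely many hyperplanes, so that no such sum equals any $r_v$ and the new ratios are distinct. Combining this with \eqref{relation}, for every set $C''$ of new columns we have
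\begin{equation}\label{unique}
h(G_{u^-,v}\cup C'')=\kappa_u\iff\sum_{c\in C''}a_c^{\kappa_u}=r_v\iff C''\in\{T_{u,v0},T_{u,v1}\}.
\end{equation}

We check \eqref{star} for $j+1$. The `if' direction follows from \eqref{unique} and the inductive hypothesis. For the converse, let $C\subset C_{j+1}$ and $C'=C\cap C_j$.

If $h(C)=\kappa_{u_l}$ with $l\leq j$, then \eqref{tail} gives $|h(C')-\kappa_{u_l}|\leq\eta_j<\gamma_j$. So $h(C')=\kappa_{u_l}$ and $C'=G_{u_l,v}$ for some $v$. Since $C'\supset B$ and $h(C)=h(C')$, we get $C=C'$.

If $h(C)=\kappa_u$, then \eqref{tail} gives $|h(C')-\kappa_{u^-}|<\eta_j$. So $C'=G_{u^-,v}$ for some $v$, and \eqref{unique} shows that $C$ is $G_{u,v0}$ or $G_{u,v1}$. This completes the induction. Note that $\gamma_{j+1}\leq\kappa_u-\kappa_{u^-}<\eta_j$, so $\gamma_j$ and $\eta_j$ tend to $0$.

\emph{Verification of (a)--(d).} Part (d) follows from \eqref{tail}. Define $\kappa(\bu)=\lim_n\kappa_{\bu|_n}\in Q$. By (d), $\kappa(\bu)=h(C(\bu,\bv))$ for every $\bv$, and $\kappa$ is continuous.

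Now suppose $h(C)=\kappa(\bu)$. Fix $j$, and let $\bu|_n$ be the longest prefix of $\bu$ among $u_0,\ldots,u_j$. Then $C(\bu,\bv)\cap C_j=G_{\bu|_n,\bv|_n}$ for every $\bv$. Applying \eqref{tail} to $C$ and to $C(\bu,\bv)$ shows that $h(C\cap C_j)$ and $\kappa_{\bu|_n}$ both lie in $[\kappa(\bu)-\eta_j,\kappa(\bu)]$. They are therefore equal, and \eqref{star} gives $C\cap C_j=G_{\bu|_n,v_j}$ for some word $v_j$. These sets increase with $j$, so the $v_j$ are prefixes of a single sequence $\bv$, and $C=C(\bu,\bv)$. This proves (a). Since $C(\bu,\bv)$ determines $\bu$, it also proves that $\kappa$ is injective.

By \eqref{tail}, the distance between two elements of $H$ is either at most $\eta_j$ or at least $\gamma_j-\eta_j$. So (b) holds with $\delta=\gamma_j/2$. Finally, if $B\not\subset C$ then $h(C)\leq h(C\cap B)+\eta_0\leq\kappa_\emptyset-\gamma_0+\eta_0$, which gives (c).
\end{proof}

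From now on this system is fixed. We define the Cantor set
$$K=\kappa(\{0,1\}^\N)\subset Q\cap H\cap[\kappa_\emptyset,1).$$
The next lemma says that columns which are used rarely have a uniformly small effect on the dimension.

\begin{lma}\label{rare}
For each $\delta>0$ there is $\epsilon=\epsilon(\delta)>0$ with the following property. Let $C'\subset C\subset\N$ with $1,2\notin C\setminus C'$. Consider the sequences in $C^\N$ for which, for infinitely many $n$, at most $\epsilon n$ of the first $n$ letters lie outside $C'$. The points of $X_C$ coded by these sequences form a set of Hausdorff dimension at most $h(C')+\delta$.
\end{lma}

\begin{proof}
Choose $\tau\in(0,1)$ with $\tau\Psi_\N(\delta/2)\leq1-2^{-\delta/2}$, and then $\epsilon>0$ with $\tau^{-\epsilon}\leq2^{\delta/4}$. Put $s=h(C')+\delta/2$. Let $\Gamma_n$ be the set of distinct maps $g_{c_1}\circ\cdots\circ g_{c_n}$, $c_i\in C$, in which at most $\epsilon n$ of the $c_i$ lie outside $C'$.

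Each $g\in\Gamma_n$ has ratio $|g'|\leq2^{-n}$. It can be written as
$$(\lambda^{m_1}g_{e_1})\circ\cdots\circ(\lambda^{m_r}g_{e_r})\circ(\lambda^m\,\mathrm{id}),$$
where $r\leq n$, the exponents $m,m_i$ lie in $M_{C'}$, the $e_i$ lie in $C\setminus\{1,2\}$, and at most $\epsilon n$ of the $e_i$ lie outside $C'$. We sum over these expressions, inserting a factor $\tau$ for each $e_i\notin C'$. By \eqref{moran},
\begin{align*}
\sum_{g\in\Gamma_n}|g'|^{s+\delta/2}&\leq2^{-n\delta/2}\,\tau^{-\epsilon n}\,Z(\delta/2)\sum_{r=0}^n\big(\Psi_{C'}(s)+\tau\Psi_\N(\delta/2)\big)^r\\
&\leq(n+1)\,2^{-n\delta/4}\,Z(\delta/2).
\end{align*}
The right hand side is summable in $n$. For every $n_0$, the set in question is covered by the intervals $g([0,1])$ with $g\in\Gamma_n$ and $n\geq n_0$. The lemma follows.
\end{proof}

\subsection{The planar system}\label{sec-planar}

Let $E\subset K$ be analytic, and apply Lemma \ref{coding} to $\kappa^{-1}(E)$. Call a column \emph{marked} if it belongs to
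$$\M=\{4\}\cup\bigcup_{(u,v)\in\mathcal{S}}T_{u,v}.$$
Thus
\begin{equation}\label{marked}
\kappa(\bu)\in E\iff C(\bu,\bv)\cap\M\text{ is infinite for some }\bv.
\end{equation}

Define the positive constants
$$\Lambda=\sum_{m\in M}\sum_{c\geq3}2(m+c)(\lambda^ma_c)^{\kappa_\emptyset/2}<\infty,\qquad\xi=\frac{\lambda^5a\log2}{\Lambda}.$$
By Proposition \ref{horizontal}(b) and (c), we can choose positive numbers $\delta_0,\delta_1,\ldots$ such that:
\begin{enumerate}[(D1)]
\item $\delta_0\leq\min\{\frac1{20},\xi\}$, and $h(C)+\delta_0<\kappa_\emptyset$ whenever $B\not\subset C$;
\item for each $k\geq0$, no two elements of $H$ differ by a number in $[\delta_k^4,\delta_k]$;
\item $2\delta_{k+1}\leq\min\{\delta_k,\epsilon(\delta_k/2)\}$ for each $k\geq0$, where $\epsilon(\cdot)$ is given by Lemma \ref{rare}.
\end{enumerate}

We place one map in each unmarked column and infinitely many maps in each marked column. Each digit $i$ is assigned a column $\col(i)$ and a number $V_i$, as follows.
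\begin{itemize}
\item For each $c\notin\M$ there is an even digit $2c$, with $\col(2c)=c$ and $V_{2c}=2c\,\delta_0^{-3}$.
\item For each $k\geq1$ there is an odd digit $2k-1$, with $V_{2k-1}=\delta_k^{-3}$. The columns $\col(2k-1)$ lie in $\M$, and each element of $\M$ occurs infinitely often.
\end{itemize}
Let $\F$ consist of the maps
$$S_i(x,y)=\big(g_{\col(i)}(x),\ e^{-V_i}y+2^{-i}\big).$$
The digits form an infinite subset of $\N$, which we do not relabel. Since $V_i\geq2i$, the system has the form \eqref{strips}.

For a word $w=i_1\ldots i_n$ write $V(w)=V_{i_1}+\cdots+V_{i_n}$. For a set of digits $\I$ and $k\geq0$ put
$$\I_k=\{i\in\I:i\text{ is even or }i<2k\},\qquad h_k(\I)=h(\col(\I_k)),\qquad h_\infty(\I)=h(\col(\I)).$$
By Proposition \ref{horizontal}(d), $h_k(\I)$ increases to $h_\infty(\I)$. Since $F_\I$ projects onto $X_{\col(\I)}$,
\begin{equation}\label{projection}
\hd F_\I\geq h_\infty(\I).
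\end{equation}

We now bound $\hd F_\I$ from both sides. The idea behind the upper bound is that frequent use of an odd digit increases the horizontal dimension, but leaves very little room for a vertical contribution.

\begin{lma}\label{upper}
For every set of digits $\I$, we have $\hd F_\I\leq\sup_{k\geq0}\,(h_k(\I)+\delta_k)$.
\end{lma}

\begin{proof}
For $\omega\in\I^\N$ put $\rho(\omega)=\liminf_nV(\omega|_n)/n$. Note that $\rho(\omega)\geq\delta_0^{-3}>\delta_0^{-2}$.

\emph{Vertical coordinates.} Let $0<\delta\leq\frac1{20}$. We claim that the $y$-coordinates of the points $\Pi(\omega)$ with $\rho(\omega)>\delta^{-2}$ form a countable union of sets of upper box dimension at most $\delta/2$. It is enough to consider, for fixed $n_0$, those $\omega$ with $V(\omega|_n)\geq\delta^{-2}n$ for all $n\geq n_0$.

Let $L\geq\delta^{-2}n_0$, and let $w$ be the longest, possibly empty, prefix of $\omega$ with $V(w)\leq L$. Then $|w|\leq\delta^2L$. If $i$ is the next digit of $\omega$, then $S_{wi}([0,1]^2)$ has height less than $e^{-L}$. Moreover, the rectangles $S_{wi}([0,1]^2)$ with $i>2L$ all lie in a single horizontal strip of height at most $\frac32\,4^{-L}\leq e^{-L}$. So for each $w$, at most $2L+1$ intervals of length $e^{-L}$ cover the relevant $y$-coordinates.

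Put $t=\delta/4$. Since $\sum_ie^{-tV_i}\leq1/t$, the number of possible words $w$ is at most
$$e^{tL}\sum_{0\leq n\leq\delta^2L}\Big(\sum_ie^{-tV_i}\Big)^n\leq(L+1)\,e^{tL}\,t^{-\delta^2L}.$$
Hence the upper box dimension is at most $\delta/4+\delta^2\log(4/\delta)\leq\delta/2$, as claimed.

\emph{Horizontal coordinates.} Suppose $\rho(\omega)\leq\delta_{k+1}^{-2}$. Then $V(\omega|_n)\leq2\delta_{k+1}^{-2}n$ for infinitely many $n$. Every $i\in\I\setminus\I_k$ has $V_i\geq\delta_{k+1}^{-3}$. So for these $n$, at most $2\delta_{k+1}n$ of the first $n$ digits lie outside $\I_k$. The columns $1$ and $2$ are unmarked, so by (D3) we may apply Lemma \ref{rare} to $\col(\I_k)\subset\col(\I)$. The $x$-coordinates of the points $\Pi(\omega)$ with $\rho(\omega)\leq\delta_{k+1}^{-2}$ therefore form a set of Hausdorff dimension at most $h_k(\I)+\delta_k/2$.

By \eqref{product} and countable stability, for each $k\geq0$,
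$$\hd\Pi\{\omega:\delta_k^{-2}<\rho(\omega)\leq\delta_{k+1}^{-2}\}\leq h_k(\I)+\delta_k.$$
Similarly, $\hd\Pi\{\omega:\rho(\omega)=\infty\}\leq h_\infty(\I)+\delta_k/2$ for every $k$. This last dimension is thus at most $h_\infty(\I)=\lim_k(h_k(\I)+\delta_k)$. These sets cover $F_\I$, so the proof is complete.
\end{proof}

The lower bound comes from the exact overlap.

\begin{lma}\label{lower}
If $B\subset\col(\I_k)$, then $\hd F_\I\geq h_k(\I)+\delta_k^4$.
\end{lma}

\begin{proof}
Let $C=\col(\I_k)$. For each $c\in C$ fix a digit $i(c)\in\I_k$ in column $c$. Then $V_{i(c)}\leq2c\,\delta_k^{-3}$.

Let $\mathcal{E}$ be a finite subset of $M\times(C\setminus\{1,2\})$ containing $e_*=(5,3)$. Choose $s$ so that the numbers $q_e=(\lambda^ma_c)^s$, $e=(m,c)\in\mathcal{E}$, sum to $1$. By enlarging $\mathcal{E}$ we can make $s$ arbitrarily close to $h(C)\geq\kappa_\emptyset$, so we assume that $\kappa_\emptyset/2\leq s\leq1$.

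For $e=(m,c)\in\mathcal{E}$ choose a word $w_e$ such that the horizontal part of $S_{w_e}$ is $\lambda^mg_c$. We take $w_e$ to consist of at most $m/2$ digits from $\{i(1),i(2)\}$ followed by $i(c)$, so that $V(w_e)\leq2(m+c)\delta_k^{-3}$. Consequently
$$\chi:=\sum_{e\in\mathcal{E}}q_eV(w_e)\leq\Lambda\delta_k^{-3},\qquad q_{e_*}\geq\lambda^5a.$$
For $e_*$ there are two such words, namely $i(1)i(2)i(3)$ and $i(2)i(1)i(3)$. They have the same value of $V$, and the corresponding rectangles have disjoint projections to the $y$-axis.

Given $e_1e_2\ldots\in\mathcal{E}^\N$, let $N_n$ be the number of $j\leq n$ with $e_j=e_*$, and put $L_n=\sum_{j\leq n}V(w_{e_j})$. Let $X\subset\R$ be the set of points coded, through the maps $\lambda^mg_c$, by the sequences for which $N_n/n\to q_{e_*}$ and $L_n/n\to\chi$. By the strong law of large numbers, $X$ has full measure for the self-similar measure with weights $q_e$. This measure is the normalised $s$-dimensional Hausdorff measure on a strongly separated self-similar set, so $\hd X=s$.

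Fix $x\in X$, with coding $e_1e_2\ldots$. At each occurrence of $e_*$ we may use either of the two words. This produces a Cantor set in $\{y:(x,y)\in F_\I\}$ whose $n$th level consists of $2^{N_n}$ disjoint intervals of length $e^{-L_n}$. Give each of these intervals mass $2^{-N_n}$. An interval with length in $[e^{-L_{n+1}},e^{-L_n})$ then has mass at most $2^{1-N_n}$. By the mass distribution principle, the Cantor set has dimension at least
$$\lim_{n\to\infty}\frac{N_n\log2}{L_{n+1}}=\frac{q_{e_*}\log2}{\chi}\geq\xi\delta_k^3\geq\delta_k^4.$$
Marstrand's slicing theorem gives $\hd F_\I\geq s+\delta_k^4$. Now let $s\to h(C)$.
\end{proof}

\begin{lma}\label{closure}
For every set of digits $\I$, we have $\hd\overline{F_\I}=\hd F_\I$.
\end{lma}

\begin{proof}
Let $C=\col(\I)$. The rectangles $S_i([0,1]^2)$ approach the $x$-axis as $i\to\infty$, so
$$\overline{F_\I}\subset\big(\overline{X_C}\times\{0\}\big)\cup\bigcup_{i\in\I}S_i\overline{F_\I}.$$
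Iterating, we see that $\overline{F_\I}\setminus F_\I$ is covered by countably many affine images of $\overline{X_C}\times\{0\}$. The intervals $J_c$ converge to a point, so the same argument shows that $\overline{X_C}\setminus X_C$ is countable. The lemma now follows from \eqref{projection}.
\end{proof}

\subsection{The trace of the spectrum on $K$}\label{sec-proof}

We first record the general restriction on spectra of closed attractors.

\begin{lma}\label{analytic}
For every infinite IFS $\F$, the set $\overline{D}(\F)$ is analytic.
\end{lma}

\begin{proof}
For non-empty $\I$, let $\I^{(n)}$ consist of its elements which are at most $n+\min\I$. The compact sets $F_{\I^{(n)}}$ increase with $n$, and their union is dense in $F_\I$. So they converge to $\overline{F_\I}$ in the Hausdorff metric. Each map $\I\mapsto F_{\I^{(n)}}$ is locally constant, so $\I\mapsto\overline{F_\I}$ is Borel. Hausdorff dimension is a Borel function on the space of compact sets, by a result of Mattila and Mauldin \cite{mm}. Hence $\overline{D}(\F)$ is a Borel image of a Polish space.
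\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
It is clear that (ii) implies (iii), and Lemma \ref{analytic} shows that (iii) implies (i). Assume (i), and let $\F$ be the system constructed in \S\ref{sec-planar}. By \eqref{strips} and Lemma \ref{closure}, it remains to prove that $D(\F)\cap K=E$.

Suppose first that $\hd F_\I\in K$. We claim that the supremum in Lemma \ref{upper} is not attained. Indeed, if it were attained at $k$, then
$$h_k(\I)+\delta_k\geq\hd F_\I\geq\kappa_\emptyset,$$
so $B\subset\col(\I_k)$ by (D1). Lemma \ref{lower} would then give
$$\delta_k^4\leq\hd F_\I-h_k(\I)\leq\delta_k.$$
Since $\hd F_\I\in K\subset H$ and $h_k(\I)\in H$, this contradicts (D2).

The supremum therefore equals $\lim_k(h_k(\I)+\delta_k)=h_\infty(\I)$, and $h_k(\I)<h_\infty(\I)$ for every $k$. The first of these facts and \eqref{projection} give $h(\col(\I))=\hd F_\I\in K$. By Proposition \ref{horizontal}(a), there are $\bu,\bv$ with $\col(\I)=C(\bu,\bv)$ and $\hd F_\I=\kappa(\bu)$. The second fact gives $\col(\I_k)\neq\col(\I)$ for every $k$, so $\col(\I)$ contains infinitely many marked columns. By \eqref{marked}, $\hd F_\I\in E$.

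Conversely, suppose $\kappa(\bu)\in E$. By \eqref{marked} there is $\bv$ such that $C=C(\bu,\bv)$ contains infinitely many marked columns. List them as $c_1,c_2,\ldots$, and for $j\geq0$ put
$$C^{(j)}=(C\setminus\M)\cup\{c_1,\ldots,c_j\}.$$
This is a proper subset of $C\supset B$, so $h(C^{(j)})<h(C)$. Each marked column contains infinitely many odd digits, so we can choose $k_1<k_2<\cdots$ with
$$\col(2k_j-1)=c_j\qquad\text{and}\qquad\delta_{k_j}\leq h(C)-h(C^{(j)}).$$
Let
$$\I=\{2c:c\in C\setminus\M\}\cup\{2k_j-1:j\geq1\},$$
so that $\col(\I)=C$.

If $k<k_1$, then $\col(\I_k)=C^{(0)}$ omits the marked column $4$, so $h_k(\I)+\delta_k<\kappa_\emptyset\leq h(C)$ by (D1). If $k_j\leq k<k_{j+1}$, then $\col(\I_k)=C^{(j)}$, so $h_k(\I)+\delta_k\leq h(C)$. Lemma \ref{upper} and \eqref{projection} now give $\hd F_\I=h(C)=\kappa(\bu)$. \qed

\begin{rem}\label{final}
The spectrum $D(\F)$ is analytic whenever $\I\mapsto\hd F_\I$ is Borel. This is the case if $\hd F_\I=\hd\overline{F_\I}$ for all $\I$, as in our examples. It is also the case if $\hd F_\I$ is always the supremum of the dimensions of finite subsystems, since the function is then lower semicontinuous. We have not been able to decide whether $D(\F)$ is analytic for all self-affine systems. Our examples also make essential use of columns containing infinitely many maps, so that $\norm{A_i}\not\to0$. It would be interesting to know whether $D(\F)$ must be $\sigma$-compact when $\norm{A_i}\to0$.
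\end{rem}

\end{document}
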